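# Nonlinear instability and long-time rogue-wave statistics of integrable turbulence in the complex modified Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic complex modified Korteweg–de Vries (mKdV) equation, starting from a unit background with Gaussian noise of strength $\mu$. The background is linearly stable, but we prove that it is nonlinearly unstable. Arbitrarily weak noise produces an Akhmediev breather after a time $\log(1/\mu)/(\Gamma\mu^2)$, to leading order, with an explicit $\Gamma$. For every $\mu>0$, the complex mKdV and nonlinear Schrödinger (NLS) equations almost surely have identical long-time statistics, including those of the spatial gradient. The supremum of the amplitude equals the sum of the imaginary parts of the Lax eigenvalues in the upper half-plane. As $\mu\to0$, the probability of a wave whose height requires $K$ breathers is asymptotic to $W/(2\log(1/\mu))^K$, where $W$ is explicit and independent of the noise.

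*Key words:* Integrable turbulence; Complex mKdV equation; Rogue wave; Nonlinear instability; Darboux transformation.

## 1 Introduction

Integrable turbulence is the evolution of a random wave field under an integrable equation [1]. Its standard example is a noisy plane wave in the focusing NLS equation,
$$iq_t+q_{xx}+2|q|^2q=0. \tag{1.1}$$
Modulational instability amplifies the noise and generates rogue waves, whose statistics have been measured in extensive simulations [2–4].

Several parts of this picture are understood analytically. Grinevich and Santini [5] derived leading-order formulas for the recurrence of Akhmediev breathers by a finite-gap approximation. Kappeler and Topalov [6], building on [7,8], constructed action–angle variables near generic periodic potentials. Bertola and Tovbis [9] and Wright [10] found the maximal amplitude of finite-gap solutions. Rigorous rogue-wave probabilities are known for weakly nonlinear waves on a zero background [11,12].

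Here we consider the complex mKdV equation with period $L$,
$$q_t+q_{xxx}+6|q|^2q_x=0,\qquad q(x,0)=q^\mu(x):=1+\mu\sum_{n\in\mathbb Z}f_ne^{ik_nx},\qquad k_n=\frac{2\pi n}{L}. \tag{1.2}$$
The $f_n$ are independent, centred, circular complex Gaussians whose variances $s_n^2>0$ decay faster than any power of $n$. Correlation length $L_c$ corresponds to $s_n^2=\sqrt\pi L_cL^{-1}e^{-k_n^2L_c^2/4}$.

Luo, Lan and Peng [13] simulated (1.2) with $L=100$ up to $t=100$. They observed that the background is linearly stable and attributed the turbulence to the finite size of the perturbation. They also found that the rogue-wave probability increases with $\mu$ and depends little on $L_c$, and that strong noise produces larger gradients than in (1.1).

We prove four results on this problem.

1. At every noise level, (1.1) and (1.2) almost surely equidistribute on the same torus (Theorem 1). No difference in gradient statistics therefore survives at long times.
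2. A finite perturbation is not needed: weak noise grows at a rate proportional to $\mu^2$ until a breather forms (Theorem 2).
3. The weak-noise rogue-wave probability obeys an explicit inverse-logarithmic law that does not involve $L_c$ (Theorem 3).
4. The amplitude formula of [9,10] extends to infinitely many gaps, and it almost surely gives the supremum along the solution itself (Theorem 4).

Section 2 collects the spectral tools, Section 3 states and proves the theorems, and Section 4 discusses their scope.

## 2 Spectral distributions near the constant background

Equation (1.2) is the compatibility condition of $\psi_x=U\psi$, $\psi_t=V\psi$, where
$$U=-i\lambda\sigma_3+Q,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},$$
$$V_{11}=-V_{22}=-4i\lambda^3+2i|q|^2\lambda+q\bar q_x-\bar qq_x,\qquad V_{12}=4\lambda^2q+2i\lambda q_x-q_{xx}-2|q|^2q,$$
and $V_{21}(\lambda)=-\overline{V_{12}(\bar\lambda)}$. Smooth data give global smooth solutions, which the conservation laws bound in each $H^s$.

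Let $T(\lambda)$ be the monodromy matrix over $[0,L]$, and put
$$\Delta=\tfrac12\operatorname{tr}T,\qquad A=T-\Delta I=\begin{pmatrix}a&b\\d&-a\end{pmatrix}.$$
Then
$$a^2+bd=\Delta^2-1,\qquad \overline{a(\bar\lambda)}=-a(\lambda),\qquad \overline{b(\bar\lambda)}=-d(\lambda),\qquad A_t=[V|_{x=0},A]. \tag{2.1}$$
Both (1.1) and (1.2) conserve $\Delta$, which determines the mean intensity $M=L^{-1}\int|q|^2$ and the energy $\int(|q_x|^2-|q|^4)$.

By *eigenvalues* we mean the zeros of $\Delta^2-1$. If they are all simple, then $A(\lambda)$ never vanishes. In that case no eigenvalue is real, because $T\in SU(2)$ for real $\lambda$.

Write $\mathcal E=e^{L|\operatorname{Im}\lambda|}$, and let $C_l$ be the circle $|\lambda|=\pi(l+\frac12)/L$. Constants may depend on $L$ and on the realization $f$.

**Lemma 2.1.** On bounded subsets of $H^1$,
$$\|T(\lambda;q)-T(\lambda;\tilde q)\|\le C\|q-\tilde q\|_{H^1}\,\mathcal E/(1+|\lambda|). \tag{2.2}$$
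On bounded subsets of $H^2$ and for large $|\lambda|$,
$$T=J\big(e^{-iL(\lambda+M/(2\lambda))\sigma_3}+\mathcal E\lambda^{-2}R\big)J^{-1},\qquad J=I+\frac{\sigma_3Q(0)}{2i\lambda}+O(\lambda^{-2}), \tag{2.3}$$
where $R$ is bounded and Lipschitz in $q$, uniformly in $\lambda$.

*Proof.* The gauge $I+\sigma_3Q/(2i\lambda)$ changes $U$ into
$$-i\Big(\lambda+\frac{|q|^2}{2\lambda}\Big)\sigma_3-\frac{\sigma_3Q_x}{2i\lambda}+O(\lambda^{-2}).$$
Gronwall's inequality gives (2.2); for bounded $\lambda$ no gauge is needed. A second gauge $I+O(\lambda^{-2})$ removes the $Q_x$ term. A periodic diagonal gauge, equal to $I$ at $x=0$, replaces $|q|^2$ by $M$. The remainder is $O(\lambda^{-2})$ in $L^1$ and Lipschitz in $q\in H^2$, which gives (2.3). ∎

**(1) The constant background**

Except in Theorem 1 and formula (3.12), we assume $L>\pi$ and $L\notin\pi\mathbb Z$. Put $N=\lfloor L/\pi\rfloor$ and $p_j=k_j/2$. For $q=1$,
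$$p^\circ=\sqrt{\lambda^2+1},\qquad \Delta^\circ=\cos Lp^\circ,\qquad b^\circ=\frac{\sin Lp^\circ}{p^\circ},\qquad A^\circ=b^\circ U^\circ .$$
The eigenvalues are $\pm i$ and the double points $\lambda_{\pm n}=\pm\sqrt{p_n^2-1}$, $n\ge1$. For $1\le n\le N$ write
$$\lambda_n=i\beta_n,\qquad \beta_n=\sqrt{1-p_n^2}=\sin\alpha_n,\qquad 0<\alpha_n<\pi/2 .$$
The matrix $U^\circ(\lambda_n)$ has eigenvalues $\pm ip_n$ and eigenvectors $e_n^\pm=(1,-\beta_n\pm ip_n)^T$.

For $j\ne0$, let $D_j$ be the disc of radius $r_0$ about $\lambda_j$, and choose there the branch with $p^\circ(\lambda_j)=p_j$. Fix $r_0$ so small that the concentric discs $4D_j$ are disjoint, stay away from $0$ and $\pm i$, and satisfy $|\sin Lp^\circ|<1/4$.

**(2) The perturbed background**

Let $\delta(q)=\min_\theta\|q-e^{i\theta}\|_{H^1}$.

**Lemma 2.2.** There is $\delta_0>0$ such that the following hold for $q=e^{i\theta}(1+v)$ with $\|v\|_{H^1}\le\delta\le\delta_0$.

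(a) There is one eigenvalue within $C\delta$ of each of $\pm i$, there are two eigenvalues $\tau_j\pm\gamma_j$ within $C\delta$ of each $\lambda_j$, and there are no others. On $2D_j$,
$$\Delta^2-1=\kappa_j^2\big[(\lambda-\tau_j)^2-\gamma_j^2\big],\qquad \kappa_j=\frac{i\sin Lp^\circ}{\lambda-\lambda_j}+O(\delta).$$
The zeros of $b$ are $\xi_j=\lambda_j+O(\delta)$, with $|b'(\xi_j)|\asymp1/|j|$. The zeros of $\Delta'$ are simple; they are $c_j=\lambda_j+O(\delta)$ and $c_0=O(\delta)$.

(b) The numbers $z_j^\pm=\xi_j-\tau_j\pm a(\xi_j)/\kappa_j(\xi_j)$ satisfy $z_j^+z_j^-=\gamma_j^2$ and $|z_j^\pm|\le C\delta$. For $1\le n\le N$, in terms of the Fourier coefficients of $v$,
$$z_n^+=\frac{\bar v_{-n}-e^{-2i\alpha_n}v_n}{2i\beta_n}+O(\delta^2),\qquad z_n^-=\frac{\bar v_n-e^{2i\alpha_n}v_{-n}}{2i\beta_n}+O(\delta^2). \tag{2.4}$$

(c) For $q=q^\mu$ with small $\mu$, we have $|\gamma_j|\le C\mu/j^2$ and
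$$\operatorname{Im}\gamma_n^2=-\frac{p_n}{2\beta_n}\mu^2\big(|f_n|^2-|f_{-n}|^2\big)+O(\mu^3),\qquad 1\le n\le N. \tag{2.5}$$

Up to constant factors, the linear forms in (2.4) are those of [5].

*Proof.* A phase rotation leaves $\Delta$, $a$ and the zeros of $b$ unchanged, so take $\theta=0$.

(a) The zeros are counted by (2.2) and Rouché's theorem, which also locate the simple ones. On $D_j$ we have $\|(A^\circ)^{-1}\|\le C/|\lambda-\lambda_j|$, so $\det A=0$ forces $|\lambda-\lambda_j|\le C\delta$. The estimate of $\kappa_j$ follows by division on $\partial(2D_j)$ and the maximum principle.

(b) The product formula is (2.1) at $\xi_j$, and it gives the bound. Let $Z^\pm$ be the linear terms in (2.4), and put $\tau'=\lambda_n-\operatorname{Re}v_0/\lambda_n$. For $\lambda=\lambda_n+O(\delta)$, one Duhamel iteration gives, in the basis $e_n^\pm$,
$$\frac A{\kappa_n}=\begin{pmatrix}\lambda-\tau'&Z^+\\-Z^-&\tau'-\lambda\end{pmatrix}+O(\delta^2).$$
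Comparing determinants gives $\tau_n=\tau'+O(\delta^2)$. At $\xi_n$, the vector $e_n^+-e_n^-\propto(0,1)^T$ is an eigenvector of $A$ with eigenvalue $-a$. The two components of this statement are (2.4).

(c) For large $|j|$, apply (2.3) to $q^\mu$ and to the constant $\sqrt M$. The bracketed matrices differ by $O(\mu/j^2)$ on $D_j$. As in (a), both eigenvalues lie within $C\mu/j^2$ of the double point of that constant. Multiplying the two formulas in (2.4) gives (2.5). ∎

**(3) Darboux transformations and breathers**

We use the Darboux transformation [14] with Floquet solutions, as in the construction of homoclinic orbits [15]. Let $P=(\lambda_*,y)$ lie on the curve $y^2=\Delta^2-1$, with $\eta=\operatorname{Im}\lambda_*>0$ and $A(\lambda_*)\ne0$. Let $\phi$ solve $\phi_x=U(\lambda_*)\phi$, with $\phi(0)$ spanning $\ker(A(\lambda_*)-y)$. Define
$$\mathcal D_Pq=q+4\eta\frac{\phi_1\bar\phi_2}{|\phi|^2},\qquad G(\lambda)=I-\frac{2i\eta}{\lambda-\bar\lambda_*}\frac{\phi\phi^\dagger}{|\phi|^2}. \tag{2.6}$$
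The new potential is periodic and differs from $q$ by at most $2\eta$. Its monodromy is $GTG^{-1}$, evaluated at $x=0$, so $\Delta$ is unchanged. The maps $\mathcal D_P$ commute with the flows and with one another.

In a unitary frame whose first vector is parallel to $\phi(0)$, we have $G=\operatorname{diag}\big(\frac{\lambda-\lambda_*}{\lambda-\bar\lambda_*},1\big)$ and $A_{21}(\lambda_*)=0$. Hence
$$A(\lambda_*;\mathcal D_Pq)=\begin{pmatrix}y&0\\2i\eta A_{21}'(\lambda_*)&-y\end{pmatrix}. \tag{2.7}$$
In particular, $\mathcal D_{(\lambda_*,-y)}$ inverts $\mathcal D_{(\lambda_*,y)}$ when $y\ne0$.

For $S\subset\{1,\dots,N\}$, apply the iterated transformation to $q=1$ at the points $i\beta_n$, $n\in S$, with seeds $\phi(0)=e_n^+-\zeta_ne_n^-$. The result is a multiple Akhmediev breather. Denote its value at $x=0$ by $q_S(\zeta)$; its value at $x$ is obtained by replacing $\zeta_n$ with $\zeta_ne^{-ik_nx}$. For one mode, (2.6) gives
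$$q_{\{n\}}=\frac{\cosh(s+2i\alpha_n)+\beta_n\cos\chi}{\cosh s-\beta_n\cos\chi},\qquad s=\log|\zeta|,\quad \chi=\arg\zeta-\alpha_n+\frac\pi2 . \tag{2.8}$$
Each successive seed can be made parallel to $(1,1)^T$ at $x=0$. This gives the known peak height $\max|q_S|=1+2\sum_{n\in S}\beta_n$ [16].

Over $D_n$ we use the coordinates
$$w=y/\kappa_n,\qquad z=\lambda-\tau_n+w,\qquad z'=\lambda-\tau_n-w,\qquad zz'=\gamma_n^2 .$$
For $0<r<r_0/2$ and $\gamma_n\ne0$, let $\mathcal N_n$ be the annulus $|\gamma_n|^2/r\le|z|\le r$.

**Lemma 2.3.** Let $q$ be as in Lemma 2.2, and let $\mathbf P=(P_n)_{n\in S}$ with $P_n\in\mathcal N_n$. The composition $\mathcal D_{\mathbf P}q$ is uniformly within $C(\delta+r)$ of $e^{i\theta}$ times the breather with parameters
$$\zeta_n=z_n^-/z(P_n)=z'(P_n)/z_n^+ .$$

*Proof.* Take $\theta=0$. Write $a/\kappa_n=w_n+(\lambda-\xi_n)a_1$ and $b/\kappa_n=(\lambda-\xi_n)b_1$, with $w_n$ constant. Since $zz'=z_n^+z_n^-$,
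$$\frac{w-w_n}{\lambda-\xi_n}=\frac{z+z_n^-}{z-z_n^-}.$$
The eigenvector $(b,y-a)^T$ is therefore parallel to
$$(b_1,1-a_1)^T-\zeta_n(b_1,-1-a_1)^T .$$
These two vectors equal $e_n^\pm/(ip_n)+O(\delta+r)$. The iterated transformation depends smoothly on the spectral points and on the seed lines, which range over a compact space. The estimate is thus uniform in $\zeta$. ∎

**Lemma 2.4.** Suppose $q\in H^2$ has $\Delta=\Delta^\circ$, and $A(i\beta_n)=0$ for $n\notin S$. Then $\|q\|_\infty\le1+2\sum_{n\in S}\beta_n$. If $S$ is empty, $q$ is a constant of modulus one.

*Proof.* First let $S$ be empty. By (2.1) and unitarity on the real axis, $A$ vanishes at every $\lambda_j$. The same holds when the monodromy is based at any point $x$. Thus $A/b^\circ$ is entire, and (2.3) on the circles $C_l$ gives $A/b^\circ=-i\lambda\sigma_3+A_0(x)$.

The equation $A_x=[U,A]$ shows that the off-diagonal part of $A_0$ is $Q$. The identity $\det(A/b^\circ)=\lambda^2+1$ then gives $A_0=Q$ and $|q|=1$. Finally, $A_x=[U,A]$ gives $q_x=0$.

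In general, if $A(i\beta_n)\ne0$, apply (2.6) at $(i\beta_n,0)$. In the frame of (2.7), $A_{11}=A_{21}=0$ and $A_{12}\ne0$ there. Since $\det A$ has a double zero, $A_{21}'=0$, so the new matrix vanishes at $i\beta_n$. Zeros at the other points persist, and $q$ changes by at most $2\beta_n$. Repeating this reduces to the first case. ∎

## 3 Statistical analysis of chaotic wave fields

### 3.1 Method: equidistribution on invariant tori

Let $\mathcal I(q)$ be the connected component of $q$ in the set of $L^2$ potentials with the same $\Delta$. We use three known results.

**(F1)** [6, Theorem 1.1, Corollary 1.1 and the remark on the hierarchy.] Every potential with simple spectrum has an open neighbourhood $\mathcal W\subset L^2$, which is a union of sets $\mathcal I$ and carries real-analytic canonical coordinates $(u_n)\in\ell^2$. For each integer $s\ge0$, these map $\mathcal W\cap H^s$ bi-analytically onto an open subset of the corresponding weighted sequence space. The sets $\mathcal I$ are the tori on which all $I_n=|u_n|^2$ are constant. Each of (1.1) and (1.2) becomes $\dot u_n=i\omega_n(I)u_n$, with $\omega_n$ analytic on $\mathcal W\cap H^2$.

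**(F2)** [7; 6, Section 2.] The same holds near $q=0$. After relabelling and normalization, $u_n$ is to first order the $n$th Fourier coefficient.

**(F3)** Potentials with simple spectrum are dense in $H^2$ [6, Theorem 1.2]. The set $\mathcal S$ of potentials whose non-real eigenvalues are simple and whose real eigenvalues are double is open, dense and path connected in $H^2$ [8, Theorems 1.2 and 1.4].

**Theorem 1.** Let $L>0$ and $\mu>0$. Almost surely, $q^\mu$ has simple spectrum, and both (1.1) and (1.2) are uniquely ergodic on $\mathcal I=\mathcal I(q^\mu)$, with dense forward orbits. Their common invariant measure is the Haar measure $\nu$. In particular, for both equations and every continuous functional $F$ on any $H^s$,
$$\lim_{t\to\infty}\frac1t\int_0^tF(q(t'))\,dt'=\int_{\mathcal I}F\,d\nu . \tag{3.1}$$
Every $\mathcal D_P$ maps $\mathcal I$ into itself and preserves $\nu$.

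*Proof.* We check nonresonance at small amplitude and continue it analytically, an idea familiar from KAM theory [17]. Here the continuation must pass between different local coordinate systems.

*Step 1: null sets.* Let $F\not\equiv0$ be real analytic on a connected open subset of $H^2$. Its zero set is covered by countably many sets $\{\partial^\alpha F=0,\ \partial_i\partial^\alpha F\ne0\}$, with derivatives taken in real Fourier coordinates. By Fubini's theorem, each is null for the law of $q^\mu$.

The discriminant of the eigenvalues inside a circle of rational radius is analytic wherever no eigenvalue lies on the circle. By (F3) it vanishes on no open set. Hence the spectrum is almost surely simple. Likewise, all $u_n$ are almost surely nonzero.

*Step 2: good and bad charts.* Fix one of the two equations. Call a connected component of some $\mathcal W\cap H^2$ *bad* if $\sum\ell_n\omega_n\equiv0$ on it for some nonzero, finitely supported integer vector $\ell$. Otherwise call it *good*.

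By Step 1 and the Kronecker–Weyl theorem, the flow on $\mathcal I(q)$ is uniquely ergodic with dense forward orbits for almost every $q$ in a good chart. For almost every $q$ in a bad chart, the orbit is not dense in $\mathcal I(q)$. Density does not depend on coordinates, and nonempty open sets have positive probability. So the union $\mathcal G$ of good charts is disjoint from the union $\mathcal B$ of bad charts.

*Step 3: the chart at zero is good.* Take initial data $\epsilon g$, with $g$ a trigonometric polynomial. Compare the terms of order $\epsilon^3$ that grow with $t$ in $u_n(q(t))=e^{i\omega_nt}u_n(q(0))$. This identifies the first correction to $\omega_n$ with the resonant part of the cubic term.

For (1.2), the interaction $n_1-n_2+n_3=n$ is resonant exactly when $(n_1-n_2)(n_3-n_2)(n_1+n_3)=0$. The terms belonging only to the third family cancel under $n_1\leftrightarrow n_3$. Including the same computation for (1.1), we obtain
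$$\omega_n^{\rm mKdV}=k_n^3-6\sum_j(k_n+k_j)I_j+6k_nI_n+\cdots,\qquad \omega_n^{\rm NLS}=-k_n^2+4\sum_jI_j-2I_n+\cdots .$$
An identity $\sum\ell_n\omega_n\equiv0$ would give, for all $j$,
$$k_j\ell_j=\sum_nk_n\ell_n+k_j\sum_n\ell_n,\qquad\text{respectively}\qquad \ell_j=2\sum_n\ell_n .$$
Taking $|j|$ large shows that the sums vanish. Then $\ell=0$ in both cases.

*Step 4: there are no bad charts.* For real $\lambda$, the map $(q,\lambda)\mapsto T\in SU(2)$ is a submersion. Indeed, its variation is $T^{-1}dT=\int_0^L\Phi^{-1}\,dU\,\Phi\,dx$, where $\Phi$ is the fundamental solution. If $X\in su(2)$ is orthogonal to all variations of $q$, then $\Phi X\Phi^{-1}$ is diagonal. It has constant norm, so it is constant. Orthogonality to the variation of $\lambda$ then gives $X=0$.

Suppose $\mathcal B\ne\emptyset$. By (F3), a polygonal path $q_s$ in $\mathcal S$ joins $\mathcal G$ to $\mathcal B$. By parametric transversality, there are arbitrarily small $g$ for which $\pm I$ are regular values of $(s,\lambda)\mapsto T(\lambda;q_s+g)$ on each segment. Since $\dim SU(2)=3>2$, these values are not attained.

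The translated path stays in $\mathcal S$ and has no real eigenvalues. Its spectrum is therefore simple, and it lies in $\mathcal G\cup\mathcal B$. It still meets both of these disjoint open sets, which is impossible. Countably many good charts thus cover the potentials with simple spectrum, and (3.1) follows.

*Step 5: Darboux invariance.* Since $A$ never vanishes, $\mathcal D_Pq$ is continuous in $(P,q)$. Moving $\lambda_*$ to the real axis deforms $\mathcal D_P$ to the identity, so $\mathcal D_P\mathcal I\subset\mathcal I$. The image of $\nu$ under $\mathcal D_P$ is invariant under the flow, and hence equals $\nu$. ∎

### 3.2 Evolution of the wave field and role of the parameters

Define
$$\Gamma_n=3\sqrt{4-k_n^2}\,\big(|f_n|^2-|f_{-n}|^2\big),\qquad \Gamma=\max_{1\le n\le N}|\Gamma_n|. \tag{3.2}$$
Let $t_h$ be the first time at which the solution of (1.2) satisfies $\max_x|q|=h$.

**Theorem 2.** Let $f$ be smooth. Suppose that $\Gamma>0$ and that the maximum in (3.2) is attained at a single index $n_*$; this holds almost surely. For $1<h<1+2\beta_{n_*}$,
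$$t_h=\frac{\log(1/\mu)+O(1)}{\Gamma\mu^2},\qquad \mu\to0 . \tag{3.3}$$
For every $\epsilon>0$, there is also a time of this form at which $q$ is uniformly within $\epsilon$ of the peak profile of the breather $q_{\{n_*\}}$, up to a phase and a translation.

The proof rests on a growth law whose error does not accumulate with the size of the perturbation. Expressing frequencies through powers of the quasi-momentum is an idea used in the defocusing case in [18].

**Proposition 3.1.** Let $\mu$ be small, and let a smooth solution of the complex mKdV equation have the same $\Delta$ as $q^\mu$. If $\delta(q(t'))\le\delta\le\delta_0$ on $[0,t]$, then for $1\le n\le N$,
$$z_n^\pm(t)=z_n^\pm(0)e^{\pm\Theta_n(t)},\qquad \operatorname{Re}\Theta_n(t)=\Gamma_n\mu^2t+O(\delta+\mu^3t). \tag{3.4}$$

*Proof. Step 1: local equations.* By (2.1),
$$b_t=2V_{11}b-2V_{12}a,\qquad d_t=2V_{21}a-2V_{11}d,\qquad a_t=V_{12}d-V_{21}b. \tag{3.5}$$
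Define $\dot\Theta_j=2V_{12}\kappa_j/b'$, evaluated at $\xi_j$, with $\Theta_j(0)=0$. Put $w_j=(a/\kappa_j)(\xi_j)$. Then $\dot\xi_j=\dot\Theta_jw_j$ and
$$\dot w_j=\dot\Theta_j\Big[w_j(a/\kappa_j)'+\frac{b'd}{2\kappa_j^2}\Big]=\dot\Theta_j(\xi_j-\tau_j).$$
The last equality is the $\lambda$-derivative of $(a^2+bd)/\kappa_j^2=(\lambda-\tau_j)^2-\gamma_j^2$. Thus $\dot z_j^\pm=\pm\dot\Theta_jz_j^\pm$. Also $\dot\Theta_j=O(|j|^3)$ on bounded time intervals.

*Step 2: a contour identity.* Outside the discs, solve $\cos Lp=\Delta$ with $p^2$ close to $\lambda^2+1$. By (2.2) this defines a holomorphic function $p^2$. This includes neighbourhoods of $\pm i$, because $\cos L\sqrt u$ is locally invertible at $u=0$.

Put $\Omega(p)=8p^3-12Mp$. The quotient $\Omega(p)/\sin Lp$ is even in $p$, so it is holomorphic outside the discs. On $C_l$, (2.3) gives $p=\lambda+M/(2\lambda)+O(\lambda^{-2})$, and hence $\Omega(p)=8\lambda^3+O(1)$.

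On $C_l$, (2.2) gives $b_t/b=O(1)$ and $d_t/d=O(1)$. By (3.5), both $V_{12}a/b$ and $V_{21}a/d$ equal $V_{11}+O(1)$. Therefore
$$\frac{bd}{a^2}=\frac{|q|^2}{\lambda^2}+O(\lambda^{-3}),\qquad \sin Lp=ia\Big(1+\frac{|q|^2}{2\lambda^2}+O(\lambda^{-3})\Big),$$
and so $2V_{12}\sin(Lp)/b=8\lambda^3+O(1)$.

For $m\ne0$, introduce the entire function $\varphi_m=\Delta'/[(\lambda-c_0)(\lambda-c_m)]$. Since $\varphi_m/\sin Lp=O(\lambda^{-2})$ on $C_l$,
$$\lim_{l\to\infty}\frac1{2\pi i}\oint_{C_l}\varphi_m\Big(\frac{2V_{12}}b-\frac{\Omega(p)}{\sin Lp}\Big)d\lambda=0, \tag{3.6}$$
locally uniformly in $t$.

*Step 3: the contribution of one disc.* Put $F_{mj}=\varphi_m/\kappa_j$ and $w=\sqrt{(\lambda-\tau_j)^2-\gamma_j^2}$, with $w\approx\lambda-\tau_j$ on $\partial D_j$. For holomorphic $F$ write
$$\langle F\rangle=\frac1{2\pi i}\oint_{\partial D_j}F\frac{d\lambda}w=\frac1{2\pi}\int_0^{2\pi}F(\tau_j+\gamma_j\cos\vartheta)\,d\vartheta .$$
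Inverting $i\sin Lp=\kappa_jw$ gives $p=p_j+wg_j$. Here $g_j$ is holomorphic and uniformly bounded, and $g_j(\tau_j)=\lambda_j/p_j+O(\mu)$.

The part of $\Omega(p)$ that is odd in $w$ gives a holomorphic integrand. The contribution of $D_j$ to (3.6) is therefore
$$F_{mj}(\xi_j)\dot\Theta_j-i\Omega(p_j)\langle F_{mj}\rangle-24ip_j\langle F_{mj}g_j^2w^2\rangle .$$

Since $\xi_j=\tau_j+(z_j^++z_j^-)/2$, we may expand $F_{mj}(\xi_j)$ in monomials $(z_j^+)^k(z_j^-)^{k'}$. The terms with $k=k'$ sum to $\langle F_{mj}\rangle$. Any other monomial, multiplied by $\dot\Theta_j$, is its own time derivative divided by $k-k'$. These other terms thus integrate to $O(\delta\sup_{D_j}|F_{mj}|)$.

We have $|F_{mj}|\le C/[|j|(1+|m-j|)]$, which is summable in $j$ uniformly in $m$. Setting $X_j=\Theta_j-i\Omega(p_j)t$ and integrating (3.6) in time gives
$$\sum_j\langle F_{mj}\rangle X_j=24it\sum_jp_j\langle F_{mj}g_j^2w^2\rangle+O(\delta). \tag{3.7}$$

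*Step 4: solving the system.* Differentiating the factorization in Lemma 2.2(a) gives $\Delta'(\tau_j)=O(|\gamma_j|^2)$. Hence, for $j\ne m$,
$$\langle F_{mj}\rangle=O(|\gamma_j|^2/|j|),\qquad p_j\langle F_{mj}g_j^2w^2\rangle=O(|\gamma_j|^3).$$
On the diagonal, $|\langle F_{mm}\rangle|\asymp1/|m|$.

The number $Y=\sup_j|X_j|/|j|^3$ is finite by Step 1. From (3.7) and $|\gamma_j|\le C\mu/j^2$ we get $Y\le C(\delta+\mu^2t+\mu^2Y)$, so $Y\le C(\delta+\mu^2t)$. Now take $m=n$ in (3.7) and use $\langle w^2\rangle=-\gamma_n^2/2$:
$$X_n=\frac{12i\beta_n^2}{p_n}\gamma_n^2\,t+O(\delta+\mu^3t).$$
Since $\Omega(p_n)$ is real, (2.5) gives (3.4). ∎

*Proof of Theorem 2.* Let $q$ have the same $\Delta$ as $q^\mu$, and write $q=e^{i\theta}(1+v)$ with $\|v\|_{H^1}=\delta(q)\le\delta_0$. Then $v_0$ is real, and $M=1+O(\mu)$ gives $v_0=O(\mu+\delta(q)^2)$. The mass and energy also give
$$C\mu^2\ge\frac1L\int\big(|q_x|^2-(|q|^2-1)^2\big)dx\ge\sum_n(k_n^2-4)|v_n|^2-C\delta(q)^3 .$$
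We have $k_n^2>4$ for $|n|>N$. The real-linear map in (2.4) is invertible because $e^{4i\alpha_n}\ne1$. After decreasing $\delta_0$, it follows that
$$\delta(q)\le C\Big(\mu+\sum_{n=1}^N(|z_n^+|+|z_n^-|)\Big). \tag{3.8}$$

Initially every $z_n^\pm$ is $O(\mu)$. By (2.5), $|z_{n_*}^+z_{n_*}^-|\asymp\mu^2$, so both factors have size $\mu$. Equations (3.4) and (3.8) give $\delta(q(t))\asymp\mu e^{\Gamma\mu^2t}$ until $\delta(q(t))$ reaches $\delta_0$. Since $\|q\|_\infty\le1+C\delta(q)$, the lower bound in (3.3) follows.

For the upper bound, fix a small $r$. Choose $P\in\mathcal N_{n_*}$ with $z=r$ if $\Gamma_{n_*}<0$, and with $z'=r$ if $\Gamma_{n_*}>0$. Then $\tilde q=\mathcal D_P^{-1}q$ is a solution with the same $\Delta$.

The point $P$ stays at a distance comparable to $r$ from the double point. At such a point the Floquet transform of $1$ is a constant of modulus one. Hence $\delta(\tilde q(0))\le C_r\mu$, and the preceding argument applies to $\tilde q$.

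The growing coordinate of mode $n_*$ reaches modulus $r$ at a time $(\log(1/\mu)+O_r(1))/(\Gamma\mu^2)$. Until then the other coordinates in (3.8) are $o(1)$, so $\delta(\tilde q)\le Cr<\delta_0$. At that time, Lemma 2.3 places $q=\mathcal D_P\tilde q$ within $Cr$ of the breather (2.8) with $|\zeta|=1$, whose height is $1+2\beta_{n_*}$. Choosing $r$ small completes the proof. ∎

If $s_n=s_{-n}$, then $\big||f_n|^2-|f_{-n}|^2\big|$ is exponentially distributed with mean $s_n^2$. Therefore
$$\operatorname{Prob}(\Gamma\le g)=\prod_{n=1}^N\big(1-e^{-g/(6\beta_ns_n^2)}\big).$$
Together with (3.3), this gives the dependence of the waiting time on $\mu$ and $L_c$. The instability is driven by the imbalance between the modes $k_n$ and $-k_n$, and $\Gamma$ vanishes for real-valued noise.

### 3.3 Probability of rogue-wave generation

The measure $\nu$ is translation invariant, by unique ergodicity. By (3.1), the space–time distribution of $|q|$ therefore converges weakly to the law with tail
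$$\mathcal P_\mu(h)=\nu\{|q(0)|>h\}.$$
Put $H_K=1+2\sum_{n=1}^K\beta_n$, with $H_0=1$. On $\mathbb C\setminus\{0\}$ let $d\sigma=(2\pi)^{-1}\,d\log|\zeta|\,d\arg\zeta$.

**Theorem 3.** Let $1\le K\le N$ and $H_{K-1}<h<H_K$. Along any fixed sequence $\mu\to0$, almost surely,
$$\mathcal P_\mu(h)=\frac{W(h)+o(1)}{\big(2\log(1/\mu)\big)^K},\qquad W(h)=\sum_{|S|=K}\sigma^{\otimes K}\{\zeta:|q_S(\zeta)|>h\}. \tag{3.9}$$
The constant $W(h)$ is positive and finite, and depends only on $h$ and $L$.

*Proof.* If some $\zeta_n$ is $0$ or $\infty$, perform that transformation first. It gives a constant of modulus one, so $|q_S|\le H_{K-1}$. Hence $\{|q_S|\ge h\}$ is compact in $(\mathbb C\setminus\{0\})^K$, and $W(h)$ is finite. It is positive by the peak-height formula. Each term is continuous in $h$, since $|q_S|^2$ is real analytic and nonconstant.

Put $\Lambda=2\log(1/\mu)$ and $\rho_n(q)=\|A(i\beta_n;q)\|$. Give $\mathcal N_n$ the measure $\sigma$ in the coordinate $z$. By (2.5), $|\gamma_n|\asymp\mu$ almost surely, so $\sigma(\mathcal N_n)=\Lambda+O_r(1)$. The conservation laws bound $\mathcal I$ in $H^2$ uniformly in $\mu$.

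*Step 1: an area bound.* We claim that for every $q\in\mathcal I$ and every $S$,
$$\int_{\prod_{n\in S}\mathcal N_n}\ \prod_{n\in S}\rho_n(\mathcal D_{\mathbf P}q)^2\,d\sigma(\mathbf P)\le C. \tag{3.10}$$
Consider one mode. By (2.7),
$$\rho_n(\mathcal D_Pq)\le C\big(|A_{21}'(\lambda_*)|+|z|+|z'|+\mu\big).$$
The last three terms have bounded square integrals.

In the frame of (2.7), the eigenline at a nearby point of the curve is spanned by $(1,A_{21}/(A_{11}+y))^T$. Also $d\lambda/d\log z=y/\kappa_n$. So $|A_{21}'/(2\kappa_n)|$ is the spherical derivative, with respect to $\log z$, of the holomorphic map sending $P$ to its eigenline. Its square integral is a constant times the area of the image in $\mathbb{CP}^1$, counted with multiplicity.

For a unit vector $e$, this multiplicity is at most the number of zeros of $\det(e,A(\lambda)e)$ in $D_n$. Fix $\lambda'\in\partial D_n$. Jensen's formula bounds that number by
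$$C+C\big|\log|\det(e,A(\lambda')e)|\big| .$$
Since $|\det A(\lambda')|\asymp1$, the quadratic form $\det(e,A(\lambda')e)$ is a product of two linear forms with norms comparable to one. The bound is therefore uniformly integrable in $e$, which proves (3.10) for one mode.

For $m\ne n$, the matrix $G(i\beta_m)$ and its inverse are bounded, so $\rho_m(\mathcal D_Pq)\le C\rho_m(q)$. Integrating successively gives (3.10). Integrating (3.10) over $q$ and using the Darboux invariance of $\nu$ yields
$$\int\prod_{n\in S}\rho_n^2\,d\nu\le C\Lambda^{-|S|}. \tag{3.11}$$

*Step 2: a high wave needs $K$ active modes.* As $\mu\to0$, any sequence of points of the tori $\mathcal I$ has a subsequence converging in $H^1$ to a potential in $H^2$ with $\Delta=\Delta^\circ$. Lemma 2.4 then has two consequences for small $\mu$.

First, $\delta(q)$ is small whenever all $\rho_n(q)$ are small. By (3.11), $\nu\{\delta(q)>\delta\}=O(\Lambda^{-1})$ for each fixed $\delta>0$.

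Second, there is $\epsilon>0$ such that every $q$ in $E=\{|q(0)|>h\}$ has $\rho_n>\epsilon$ for at least $K$ indices. For $|S|=K$, let $E_S=E\cap\{\rho_n>\epsilon\text{ for all }n\in S\}$. Applying (3.11) to the overlaps gives
$$\nu(E)=\sum_{|S|=K}\nu(E_S)+O(\Lambda^{-K-1}).$$

*Step 3: the constant.* By Darboux invariance,
$$\nu(E_S)\prod_{n\in S}\sigma(\mathcal N_n)=\int\sigma\{\mathbf P:\mathcal D_{\mathbf P}q\in E_S\}\,d\nu(q).$$
The integrand is bounded, by (3.10). So the potentials with $\delta(q)>\delta$ contribute $o(1)$.

Suppose $\delta(q)\le\delta$, with $\delta$ small. For $m\notin S$ we have $\rho_m(\mathcal D_{\mathbf P}q)\le C\delta<\epsilon$. Thus $\mathcal D_{\mathbf P}q\in E_S$ exactly when $\mathcal D_{\mathbf P}q\in E$.

The substitution $\zeta_n=z_n^-/z$ preserves $\sigma$, and its range contains $C\delta/r<|\zeta_n|<r/(C\delta)$. For $\delta\ll r\ll1$, Lemma 2.3 places the integrand between the two values
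$$\sigma^{\otimes K}\{|q_S|>h\pm C(\delta+r)\}.$$
Let $\mu\to0$, then $\delta\to0$, then $r\to0$. ∎

For $L=100$ and the threshold $h=2.5$ used in [13], we have $K=1$. The probability then decays only like $1/\log(1/\mu)$, and $W$ is a sum of normalized areas determined by (2.8).

### 3.4 Eigenvalue spectrum and maximum amplitude

**Theorem 4.** Let $L>0$ and $\mu>0$, and let $E_j$ be the eigenvalues of $q^\mu$ in the upper half-plane. Almost surely, for both (1.1) and (1.2),
$$\sup_{x,\ t\ge0}|q(x,t)|=\sum_j\operatorname{Im}E_j . \tag{3.12}$$
If $L>\pi$ and $L\notin\pi\mathbb Z$, the sum is $H_N+O(\mu)$ as $\mu\to0$, and $|H_N-L/2|\le1$.

*Proof.* The torus $\mathcal I$ is compact in $H^1$ and invariant under translations and phase rotations. By Theorem 1, the supremum equals $q(0)>0$ for some $q\in\mathcal I$ that maximizes $\operatorname{Re}q(0)$. As in Wright's finite-gap argument [10], we factor $\Delta^2-1$ at this maximizer.

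Since $\mathcal D_Pq\in\mathcal I$, formula (2.6) shows that every eigenvector of $A(\lambda)$ satisfies
$$\operatorname{Re}(\phi_1\bar\phi_2)\le0\qquad(\operatorname{Im}\lambda>0). \tag{3.13}$$
By continuity this also holds for real $\lambda$. There the two eigenvectors are orthogonal, so their values of $\phi_1\bar\phi_2/|\phi|^2$ are opposite. Equality thus holds in (3.13), and
$$b+d=4y\operatorname{Re}(\phi_1\bar\phi_2)/|\phi|^2=0 .$$
Hence $d\equiv-b$ and $\Delta^2-1=(a+b)(a-b)$.

At a zero of $a+b$, the vector $(1,1)^T$ lies in $\ker A$. By (3.13), such a zero is in the lower half-plane. By (2.1), the zeros of $a-b$ are the conjugates of those of $a+b$, so they are exactly the $E_j$.

On $C_l$, (2.3) gives $b/a=iq(0)/\lambda+O(\lambda^{-2})$. The argument principle and integration by parts yield
$$\sum_{E_j\text{ inside }C_l}(E_j-\bar E_j)=-\frac1{2\pi i}\oint_{C_l}\log\frac{a-b}{a+b}\,d\lambda=2iq(0)+O(1/l).$$
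This proves (3.12).

By Lemma 2.2, the eigenvalues near $i$ and near the points $i\beta_n$ contribute $H_N+O(\mu)$. Each disc centred on the real axis contributes at most $|\gamma_j|\le C\mu/j^2$. Finally, $H_N=\sum_{|n|\le N}\sqrt{1-(\pi n/L)^2}$ differs by at most one from the corresponding integral, which is $L/2$. ∎

For $L=100$, the weak-noise limit of the supremum therefore lies between 49 and 51.

### 3.5 Comparison with the NLS equation

In (3.1) we may take $F$ to be a moment of the intensity, the wave action in a Fourier mode, $\max_x|q|$ or $\max_x|q_x|$. For every $\mu$ and $L_c$, each of these almost surely has the same limiting distribution and the same supremum under (1.1) and (1.2). The larger gradients reported in [13] are thus not a long-time property of the equation.

The two equations do differ in their time scales. The first NLS breather appears after a time of order $\log(1/\mu)$ [5], and (3.3) is longer by a factor of order $\mu^{-2}$. At $\mu=10^{-3}$, the leading-order e-folding time is $10^6/\Gamma$. This is consistent with the absence of growth for $t\le20$ observed in [13].

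## 4 Conclusions and discussion

Linear stability of the constant background delays rogue waves in the complex mKdV equation but does not suppress them. Weak noise grows at the rate $\Gamma\mu^2$ and produces an Akhmediev breather. At every noise level, the solution almost surely samples the same torus, with the same measure, as the NLS solution. This leads to the exact amplitude formula (3.12) and to the probability law (3.9). For weak noise, the correlation length affects the waiting time but not the leading long-time probability.

These results have three limits. Theorem 1 gives no rate of convergence, so the highest waves may lie far beyond any practical observation time. Theorems 2 and 3 concern $\mu\to0$ at fixed $L$; their errors are not uniform in $L$, and we do not claim that the simulations in [13] lie in this asymptotic regime. Finally, we have not analysed the transition from breather to soliton turbulence at large $\mu$.
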